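\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{geometry}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
Let $F(n)$ be the number of sets that occur as the set of line sizes of $n$ points in the plane. Erd\H{o}s asked whether $\log F(n)$ has order $\sqrt n$, and a theorem of Szemer\'edi and Trotter shows that it does. We determine exactly which sets occur. This leads to a generating function of Rogers--Ramanujan type and to an asymptotic formula for $F(n)$. In particular, $n^{-1/2}\log F(n)$ converges to $(\pi^2/3+2\log(2)^2)^{1/2}$. We also find the limiting distributions of the number of line sizes and of the largest line size, and we show that abstract linear spaces give asymptotically twice as many sets as the plane does.
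\end{abstract}

\title{The asymptotic number of sets of line sizes in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and statement of results}

Many classical problems in combinatorial geometry ask which numerical data can arise from the lines spanned by a finite point set. See \cite{BM} for a survey of the work that grew out of the Sylvester--Gallai theorem, and \cite{Er72,SE} for Gr\"unbaum's problem on the possible numbers of lines. In this article we consider a problem of Erd\H{o}s on the possible sizes of the lines. Until now it had been solved only up to a constant factor in the exponent.

Let $P\subset\R^2$ consist of $n\ge2$ points. The {\it set of line sizes} of $P$ is
\begin{equation*}
A(P):=\{|L\cap P| \,:\, L \text{ is a line with } |L\cap P|\ge2\}.
\end{equation*}
Let $\cF(n)$ denote the family of all sets that arise in this way, and let $F(n):=|\cF(n)|$. For example, $F(6)=6$, and the sets are $\{6\}$, $\{2\}$, $\{3,2\}$, $\{4,2\}$, $\{5,2\}$, and $\{4,3,2\}$. Erd\H{o}s \cite{Er85} asked whether $F(n)\le\exp(O(\sqrt n))$, and noted that such a bound would be best possible (see also \cite[Problem 607]{Bloom}). Szemer\'edi and Trotter \cite{ST} deduced this bound from their incidence theorem. To our knowledge, the best previous estimates are the resulting inequalities
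\begin{equation}\label{E:old}
e^{c_1\sqrt n}\le F(n)\le e^{c_2\sqrt n}
\end{equation}
for large $n$, with unspecified constants $c_1,c_2>0$.

The problem also makes sense without the geometry. A {\it linear space} (or pairwise balanced design) is a finite set of points together with a family of subsets of size at least two, called {\it blocks}, such that every pair of points lies in exactly one block. Let $G(n)$ denote the number of sets that occur as the set of block sizes of a linear space on $n$ points. If the sizes are recorded with their multiplicities, then the two settings are far apart. The upper bound in \cite{ST} still holds for the plane, whereas Alon \cite{Alon} showed that linear spaces give at least $\exp(c\sqrt n\log(n))$ multisets for some $c>0$.

Both counting functions are governed by a single statistic. For a set of positive integers $A=\{s_1>s_2>\dots>s_r\}$, define
\begin{equation*}
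\mu(A):=\sum_{i=1}^r\max(s_i-i+1,0).
\end{equation*}
If $A$ is viewed as a partition into distinct parts, then $\mu(A)$ counts the cells of its Ferrers diagram on or above the diagonal. We begin with a complete description of $\cF(n)$.

\begin{theorem}\label{T:char}
Suppose that $n\ge2$ and that $A$ is a non-empty finite subset of $\{2,3,\dots\}$. Then $A\in\cF(n)$ if and only if either $A=\{n\}$, or $2\in A$ and $\mu(A)\le n$. Every such set is realized by $n$ points of $\Z^2$ that span exactly one line of each size in $A\setminus\{2\}$.
\end{theorem}

This allows us to replace \eqref{E:old} by an asymptotic formula. We write $(a)_d:=\prod_{j=0}^{d-1}(1-aq^j)$ and
\begin{equation*}
\kappa:=\frac{\pi^2}{12}+\frac{\log(2)^2}{2}=1.0626\ldots.
\end{equation*}

\begin{theorem}\label{T:main}
The following statements hold.
\begin{enumerate}[leftmargin=*, label={\rm (\arabic*)}]
\item\label{T:main:gf} For $|q|<1$,
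\begin{equation*}
\sum_{n\ge2}F(n)q^n=\frac{q^2}{(1-q)^2}+\frac1{1-q}\sum_{d\ge2}\frac{2^{d-2}q^{d^2+d}\left(1+q^{d+1}\right)}{(q)_d}.
\end{equation*}
\item\label{T:main:F} As $n\to\infty$,
\begin{equation*}
F(n)\sim\frac{\sqrt6}{32\sqrt\pi}\,(\kappa n)^{-\frac14}e^{2\sqrt{\kappa n}}.
\end{equation*}
In particular,
\begin{equation*}
\lim_{n\to\infty}\frac{\log F(n)}{\sqrt n}=\sqrt{\frac{\pi^2}3+2\log(2)^2}=2.0617\ldots.
\end{equation*}
\item\label{T:main:G} As $n\to\infty$,
\begin{equation*}
G(n)\sim2F(n).
\end{equation*}
\end{enumerate}
\end{theorem}

\begin{remark}
For $2\le n\le12$ the values of $F(n)$ are $1,2,3,4,6,8,11,15,20,26,35$. The factor $2$ in part \ref{T:main:G} comes from the Sylvester--Gallai theorem, which forces the size $2$ to occur in the plane. Our proofs do not use the Szemer\'edi--Trotter theorem.
\end{remark}

\begin{remark}
Let $f(n)$ be the number of {\it multisets} of line sizes. Erd\H{o}s \cite{Er81} asked for the existence and value of $\lim_{n\to\infty}n^{-1/2}\log f(n)$ (see also \cite[Problem 733]{Bloom}). We do not settle that question. Theorem \ref{T:main} answers it for sets, and equivalently, by Theorem \ref{T:char}, for multisets in which no size above $2$ is repeated. The two growth rates are different, since $\liminf_{n\to\infty} n^{-1/2}\log f(n)\ge 2\pi/\sqrt3$ by the remark that closes Section \ref{S:plane}.
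\end{remark}

The proof of the asymptotic formula also describes a typical member of $\cF(n)$.

\begin{proposition}\label{P:dist}
Let $x\in\R$.
\begin{enumerate}[leftmargin=*, label={\rm (\arabic*)}]
\item The number of line sizes is asymptotically normal. With $\sigma>0$ given by $\sigma^2:=\frac{3+\log(2)}4-\frac{9\log(2)^2}{8\kappa}=0.4146\ldots$, we have
\begin{equation*}
\lim_{n\to\infty}\frac1{F(n)}\left|\left\{A\in\cF(n):\frac{|A|-\frac32\log(2)\sqrt{n/\kappa}}{\sigma\,(n/\kappa)^{1/4}}\le x\right\}\right|
=\frac1{\sqrt{2\pi}}\int_{-\infty}^xe^{-\frac{v^2}2}dv.
\end{equation*}
\item The largest line size has a Gumbel limit. We have
\begin{equation*}
\lim_{n\to\infty}\frac1{F(n)}\left|\left\{A\in\cF(n):\sqrt{\frac\kappa n}\max(A)-\frac12\log\left(\frac{4n}\kappa\right)\le x\right\}\right|=e^{-e^{-x}}.
\end{equation*}
\end{enumerate}
\end{proposition}

The second part is an analogue of the theorem of Erd\H{o}s and Lehner \cite{EL} on the largest part of a partition. Finally, Theorem \ref{T:char} contains the following extremal statement, variants of which are folklore competition problems.

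\begin{corollary}\label{C:max}
For $n\ge2$, the largest number of distinct line sizes determined by $n$ points in the plane is $\lfloor\sqrt{4n+1}\rfloor-2$.
\end{corollary}

The article is organized as follows. Section \ref{S:prelim} collects two analytic estimates and two combinatorial theorems. In Section \ref{S:plane} we characterize the sets of line sizes and compute their generating function. The asymptotic formula and the limiting distributions are proved in Section \ref{S:asymp}, and Section \ref{S:linear} treats linear spaces.

\section{Preliminary facts}\label{S:prelim}

\subsection{Analytic estimates}

In all asymptotic statements $q=e^{-t}$ with $0<t<1$. The letter $c$ denotes a positive absolute constant that may change from line to line. The first estimate is a standard consequence of Euler--Maclaurin summation.

\begin{lemma}\label{L:poch}
Let $d\in\N$ and $u:=dt$. Uniformly in $d$ and $t$,
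\begin{equation*}
\log\left((q)_d\right)=\frac1t\int_0^u\log\left(1-e^{-v}\right)dv+\frac12\log\left(\frac{2\pi(1-e^{-u})}t\right)+O\left(t+\frac1d\right).
\end{equation*}
\end{lemma}

\begin{proof}
The function $g(v):=\log(\frac{1-e^{-v}}v)$ is smooth on $[0,\infty)$ with $g(0)=0$, and $g''(v)=v^{-2}-(2\sinh(\frac v2))^{-2}$ is absolutely integrable there. The Euler--Maclaurin formula gives
\begin{equation*}
\sum_{j=1}^dg(jt)=\frac1t\int_0^ug(v)dv+\frac{g(u)}2+O\left(t\int_0^\infty|g''(v)|dv\right).
\end{equation*}
By Stirling's formula, $\log(d!\,t^d)=\frac1t\int_0^u\log(v)dv+\frac12\log(2\pi d)+O(\frac1d)$. The claim is the sum of these two equations.
\end{proof}

We also need a lower bound for a trigonometric sum.

\begin{lemma}\label{L:sine}
For integers $N\ge2$ and real numbers $\theta,y$ with $|y|\le\pi$,
\begin{equation*}
\sum_{j=1}^N\sin^2\left(\frac{jy+\theta}2\right)\ge cN\min\left(1,N^2y^2\right).
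\end{equation*}
\end{lemma}

\begin{proof}
The left side is at least $\frac12(N-S)$, where $S:=|\sum_{j=1}^Ne^{ijy}|$. If $N|y|\ge2\pi$, then $S\le\frac\pi{|y|}\le\frac N2$. Otherwise, keeping only the terms with $|j-k|\le\frac N2$, we find that
\begin{equation*}
2N(N-S)\ge N^2-S^2=2\sum_{1\le j,k\le N}\sin^2\left(\frac{(j-k)y}2\right)\ge cN^4y^2.\qedhere
\end{equation*}
\end{proof}

\subsection{Combinatorial results}

The {\it Sylvester--Gallai theorem} (see \cite{BM}) states that if a finite set $P\subset\R^2$ is not contained in a line, then some line contains exactly two points of $P$.

All of our graphs are finite and simple. Let $H$ be a graph with at least one edge. A graph $\Lambda$ is {\it $H$-divisible} if its number of edges is a multiple of that of $H$, and each of its degrees is a multiple of the greatest common divisor of the degrees of $H$. The following theorem of Barber, K\"uhn, Lo, and Osthus \cite{BKLO} is used only in Section \ref{S:linear}.

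\begin{theorem}\label{T:BKLO}
For every such $H$ there exist $\eta>0$ and $n_0\in\N$ with the following property. If $\Lambda$ is an $H$-divisible graph on $n\ge n_0$ vertices with minimum degree at least $(1-\eta)n$, then the edges of $\Lambda$ can be partitioned into copies of $H$.
\end{theorem}

\section{Sets of line sizes}\label{S:plane}

We construct point sets in two steps. We first build a graph with prescribed degrees, and then turn its edges into points and its vertices into lines. The least number of edges in a graph with a given degree set was studied by Tripathi and Vijay \cite{TV}, and Moondra, Sahdev, and Tripathi \cite{MST} determined it for a class of sets that includes all those containing $1$. The next lemma is a version of that case, and we prove it directly in the form that we need.

\begin{lemma}\label{L:graph}
Let $A=\{s_1>\dots>s_r\}$ be a non-empty set of positive integers, and let $n\ge\mu(A)$. Then there is a graph with $n$ edges in which vertices $1,\dots,r$ have degrees $s_1,\dots,s_r$ and all other vertices have degree one.
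\end{lemma}

\begin{proof}
Let $D$ be the largest index with $s_D\ge D$, which is the size of the Durfee square of $A$. For $1\le i<j\le r$, join $i$ and $j$ if $i\le s_j$. The vertices $1,\dots,D$ then form a clique. If $j>D$, then $s_j\le s_{D+1}\le D$. Hence there are no edges among the vertices beyond $D$, and the neighbors of such a vertex $j$ are exactly $1,\dots,s_j$.

Now let $i\le D$. This vertex has $i-1$ neighbors smaller than itself. Its neighbors $j>i$ correspond to distinct integers $s_j$ with $i\le s_j<s_i$, so its degree is at most $(i-1)+(s_i-i)<s_i$. We raise the degree to $s_i$ by attaching new leaves.

Every edge of the resulting graph meets $\{1,\dots,D\}$, and $\binom D2$ edges lie inside this set. The number of edges is therefore
\begin{equation*}
\sum_{i=1}^Ds_i-\binom D2=\sum_{i=1}^D(s_i-i+1)=\mu(A).
\end{equation*}
We finish by adding $n-\mu(A)$ isolated edges.
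\end{proof}

\begin{lemma}\label{L:points}
For every graph there are distinct points $P_e\in\Z^2$, indexed by the edges, such that three of the points are collinear if and only if the three edges have a common vertex.
\end{lemma}

\begin{proof}
Attach a variable $x_v$ to each vertex $v$, and for $e=\{v,w\}$ set
\begin{equation*}
P_e:=(x_v+x_w,\;x_vx_w).
\end{equation*}
If the $x_v$ take distinct values, then the points are distinct, since an unordered pair of numbers is determined by its sum and product. The points $P_e$ with $v\in e$ all lie on the line $\{(a,b):b=x_va-x_v^2\}$.

Suppose that $e_1,e_2,e_3$ are distinct edges with no common vertex. The three points are collinear exactly when a certain determinant vanishes, and we claim that this determinant is a non-zero polynomial in the $x_v$. We specialize the variables so that the endpoints of $e_i$ receive the two values in $\{1,2,3\}\setminus\{i\}$. To do so, give a vertex shared by $e_i$ and $e_j$ the value in $\{1,2,3\}\setminus\{i,j\}$. This is well defined because no vertex lies on all three edges. No edge receives the same value twice, because two edges share at most one vertex. Each remaining endpoint lies on only one of the three edges, and receives a value that this edge still lacks. The three points become $(5,6)$, $(4,3)$, and $(3,2)$, which are not collinear. This proves the claim.

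The product of all these determinants and of all differences $x_v-x_w$ with $v\neq w$ is thus a non-zero polynomial. Any integer point at which it does not vanish gives the required configuration.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:char}]
Let $A=\{s_1>\dots>s_r\}$ be the set of block sizes of a linear space on $n$ points, and choose a block $B_i$ of size $s_i$ for each $i$. Two blocks share at most one point, so $B_i$ has at least $\max(s_i-i+1,0)$ points outside $B_1\cup\dots\cup B_{i-1}$. Hence
\begin{equation}\label{E:necessary}
\mu(A)\le n.
\end{equation}
This applies in particular to $A=A(P)$. If $P$ is collinear, then $A(P)=\{n\}$, and otherwise $2\in A(P)$ by the Sylvester--Gallai theorem. The conditions are therefore necessary.

Conversely, $\{n\}$ is realized by $n$ collinear lattice points. Suppose that $2\in A$ and $\mu(A)\le n$, and apply Lemma \ref{L:points} to the graph from Lemma \ref{L:graph}. If two edges meet in a vertex $v$, then the line through the corresponding points contains exactly the points $P_e$ with $v\in e$. If two edges are disjoint, then the line through the corresponding points contains no other point. Thus we obtain one line of size $s_i$ for each $i$, and all other spanned lines have size $2$.
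\end{proof}

\begin{proof}[Proof of Corollary \ref{C:max}]
A subset of $\{2,3,\dots\}$ with $r$ elements satisfies $s_i\ge r+2-i$, with equality throughout for $\{2,\dots,r+1\}$. By Theorem \ref{T:char}, it follows that $r$ distinct sizes are possible if and only if
\begin{equation*}
n\ge\sum_{i=1}^r\max(r+3-2i,0)=\left\lfloor\frac{(r+2)^2}4\right\rfloor.
\end{equation*}
Since squares are $0$ or $1$ modulo $4$, this is equivalent to $(r+2)^2\le4n+1$.
\end{proof}

We next turn to the generating function. Let $\cA$ be the family of finite sets of integers that have least element $2$ and at least three elements, and put $\cA(n):=\{A\in\cA:\mu(A)\le n\}$.

\begin{proof}[Proof of Theorem \ref{T:main} \ref{T:main:gf}]
By Theorem \ref{T:char}, the family $\cF(n)$ consists of $\cA(n)$ together with $\{n\}$, $\{2\}$, and the sets $\{s,2\}$ with $3\le s\le n-1$. Therefore, for $n\geq 2$,
\begin{equation}\label{E:FA}
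F(n)=n-1+|\cA(n)|.
\end{equation}

For $A=\{s_1>\dots>s_r\}\in\cA$, let $d$ be the largest index with $s_d>d$. Then $2\le d<r$ and $s_{d+1}\le d+1$. Set $\varepsilon:=1$ if $s_{d+1}=d+1$ and $\varepsilon:=0$ otherwise, and let $T:=A\cap\{3,\dots,d\}$. Since $s_d\ge d+1+\varepsilon$, there are unique $m_1,\dots,m_d\in\N_0$ with
\begin{equation*}
s_i=2d+1-i+\varepsilon+m_i+m_{i+1}+\dots+m_d\qquad(1\le i\le d).
\end{equation*}
Conversely, any choice of
\begin{equation}\label{E:data}
d\ge2,\qquad\varepsilon\in\{0,1\},\qquad T\subseteq\{3,\dots,d\},\qquad m_1,\dots,m_d\in\N_0
\end{equation}
comes from exactly one member of $\cA$. It consists of $s_1,\dots,s_d$, the elements of $T\cup\{2\}$, and also $d+1$ if $\varepsilon=1$. In these coordinates,
\begin{equation}\label{E:stats}
\begin{gathered}
\mu(A)=d^2+d+\varepsilon(d+1)+\sum_{j=1}^djm_j,\\
|A|=d+\varepsilon+|T|+1,\qquad\qquad\max(A)=2d+\varepsilon+\sum_{j=1}^dm_j.
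\end{gathered}
\end{equation}
Note that $\mu(A)$ does not depend on $T$. Summing over \eqref{E:data} gives
\begin{equation}\label{E:K}
K(q):=\sum_{A\in\cA}q^{\mu(A)}=\sum_{d\ge2}\frac{2^{d-2}q^{d^2+d}\left(1+q^{d+1}\right)}{(q)_d},
\end{equation}
which converges absolutely for $|q|<1$. The claim now follows from \eqref{E:FA}.
\end{proof}

\begin{remark}
By Lemma \ref{L:points}, the degrees above $2$ of any graph with $n$ edges are the line sizes above $2$, with multiplicity, of some set of $n$ points. At most $n+1$ partitions of $2n$ have the same parts above $2$. Erd\H{o}s and Richmond \cite{ER} showed that $\gg n^{-1/2}p(2n)$ partitions of $2n$ are degree sequences of graphs, where $p$ is the partition function. Hence $f(n)\gg n^{-3/2}p(2n)$. Since $\log p(2n)\sim2\pi\sqrt{n/3}$, this gives the bound stated in the introduction.
\end{remark}

\section{Asymptotics for $F(n)$}\label{S:asymp}

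In this section we write $\ell:=\log(2)$. Following the approach of Fristedt \cite{Fri} to random partitions, we first study the probability measure on $\cA$ given by
\begin{equation*}
\Prob_t(A):=\frac{q^{\mu(A)}}{K(q)},
\end{equation*}
with expectation $\E_t$. We then pass to the uniform measure on $\cA(n)$. By \eqref{E:stats}, the variables $\varepsilon,T,m_1,\dots,m_d$ are independent once $d$ is given. Conditionally on $d$, the set $T$ is uniformly distributed, and $m_j$ takes the value $k\in\N_0$ with probability $(1-q^j)q^{jk}$.

We begin with the distribution of $d$. The asymptotic formula for $K$ below also follows from a formula of Ramanujan (see McIntosh \cite{McI}).

\begin{lemma}\label{L:K}
As $t\to0^+$ we have
\begin{equation*}
K\left(e^{-t}\right)\sim\frac{\sqrt6}{16}e^{\frac\kappa t},\qquad\qquad\Prob_t\left(d<\frac1{2t}\right)\ll e^{-\frac ct}.
\end{equation*}
Moreover, $X_t:=\sqrt t(d-\frac\ell t)$ converges in distribution to a normal variable $X$ with mean $0$ and variance $\frac13$.
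\end{lemma}

\begin{proof}
Let $W_d$ be the $d$-th summand in \eqref{E:K}, and let $u:=dt$. Lemma \ref{L:poch} gives
\begin{equation*}
W_d=\frac{e^{-u}(1+e^{-u})}4\sqrt{\frac t{2\pi(1-e^{-u})}}\exp\left(\frac{\varphi(u)}t+O\left(t+\frac1d\right)\right),
\end{equation*}
where
\begin{equation*}
\varphi(u):=\ell u-u^2-\int_0^u\log\left(1-e^{-v}\right)dv.
\end{equation*}
We have $\varphi'(\ell)=0$ and $\varphi''(u)=-2-\frac1{e^u-1}$, so that $\varphi''(\ell)=-3$. Euler's evaluation $\Li_2(\frac12)=\frac{\pi^2}{12}-\frac{\ell^2}2$ of the dilogarithm shows that
\begin{equation}\label{E:kappa}
\varphi(\ell)=-\int_0^\ell\log\left(1-e^{-v}\right)dv=\Li_2(1)-\Li_2\left(\tfrac12\right)=\kappa.
\end{equation}
Since $\varphi''<-2$, we also have $\varphi(u)\le\kappa-(u-\ell)^2$ for all $u>0$.

Put $\xi:=(u-\ell)/\sqrt t$. Uniformly for bounded $\xi$, Taylor's theorem yields
\begin{equation*}
W_d\sim\frac3{16}\sqrt{\frac t\pi}\,e^{\frac\kappa t-\frac32\xi^2}.
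\end{equation*}
For all $u\ge\frac12$ we have $W_d\ll\sqrt t\,e^{\frac\kappa t-\xi^2}$. For $u<\frac12$ we have $W_d\ll e^{\frac\kappa t-\xi^2}$, and because $\ell>\frac12$ these terms have sum $O(e^{\frac{\kappa-c}t})$. Consecutive values of $\xi$ differ by $\sqrt t$. All three claims now follow by dominated convergence, since
\begin{equation*}
\frac3{16\sqrt\pi}\int_\R e^{-\frac32\xi^2}d\xi=\frac{\sqrt6}{16}.\qedhere
\end{equation*}
\end{proof}

Next we determine the joint limit of the normalized statistics
\begin{equation*}
Y_t:=t^{\frac32}\left(\mu(A)-\frac\kappa{t^2}\right),\quad
Z_t:=\sqrt t\left(|A|-\frac{3\ell}{2t}\right),\quad
V_t:=t\max(A)-\log\left(\frac2t\right).
\end{equation*}

\begin{lemma}\label{L:joint}
As $t\to0^+$, the vector $(Y_t,Z_t,V_t)$ converges in distribution under $\Prob_t$ to a vector $(Y,Z,V)$. Here $(Y,Z)$ is a centered Gaussian vector with
\begin{equation*}
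\Var(Y)=2\kappa,\qquad\Cov(Y,Z)=\frac{3\ell}2,\qquad\Var(Z)=\frac{3+\ell}4,
\end{equation*}
and $V$ is independent of $(Y,Z)$ with distribution function $e^{-e^{-x}}$.
\end{lemma}

\begin{proof}
Fix $\xi\in\R$. We first condition on a value $d=d(t)$ for which $X_t\to\xi$, and again write $u=dt$. The terms in \eqref{E:stats} that involve $\varepsilon$ contribute $O(\sqrt t)$ to each of the three variables, so we may ignore them. The variable $jtm_j$ has mean $\frac{jt}{e^{jt}-1}$ and variance $(jt)^2(2\sinh(\frac{jt}2))^{-2}\le1$. Its third moment is bounded, since $m_j$ has the law of $\lfloor E/(jt)\rfloor$ for a standard exponential variable $E$.

We start with $Y_t$. Comparing the sum of the means with an integral shows that the conditional mean of $Y_t$ is
\begin{equation*}
\frac{M(u)-\kappa}{\sqrt t}+O\left(\sqrt t\right),\qquad\text{where }M(u):=u^2+\int_0^u\frac v{e^v-1}dv.
\end{equation*}
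Integration by parts and \eqref{E:kappa} give $\int_0^\ell\frac v{e^v-1}dv=\kappa-\ell^2$. Thus $M(\ell)=\kappa$ and $M'(\ell)=3\ell$, and the conditional mean tends to $3\ell\xi$. The conditional variance tends to
\begin{equation*}
\tau^2:=\int_0^\ell\frac{v^2e^v}{(e^v-1)^2}dv=-\ell^2+2\int_0^\ell\frac v{e^v-1}dv=2\kappa-3\ell^2.
\end{equation*}
The third absolute central moments of the summands $t^{3/2}jm_j$ add up to $O(\sqrt t)$. By Lyapunov's central limit theorem, $Y_t$ converges to $3\ell\xi+\tau N_1$, where $N_1$ is standard normal.

Since $|T|$ is binomial with parameters $d-2$ and $\frac12$, the variable $Z_t$ converges to $\frac32\xi+\frac12\sqrt\ell N_2$, where $N_2$ is standard normal.

For $V_t$, recall that partitions into at most $k$ parts, each at most $d$, have generating function $(q^{k+1})_d/(q)_d$. The conditional probability that $m_1+\dots+m_d\le k$ is therefore $(q^{k+1})_d$. The event $V_t\le x$ corresponds to $k=\frac1t(\log(\frac2t)+x)-2d+O(1)$. As $q^d\to\frac12$, we then have $q^k\sim2te^{-x}$, and so
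\begin{equation*}
\log\left(\left(q^{k+1}\right)_d\right)\sim-\frac{q^{k+1}\left(1-q^d\right)}{1-q}\to-e^{-x}.
\end{equation*}

To see that the three limits are independent, replace $m_j$ by its mean in $Y_t$ for $j\le t^{-1/2}$, and in $V_t$ for $j>t^{-1/2}$. The changes have mean zero, and their variances are at most $\sqrt t$ and $\sum_{j>t^{-1/2}}j^{-2}$, respectively. Both bounds tend to zero. After these replacements, the three variables are functions of disjoint collections of independent variables.

The above holds whenever $X_t\to\xi$, so the conditional characteristic functions converge uniformly for bounded $X_t$. Averaging over $d$ with Lemma \ref{L:K}, we obtain the limit
\begin{equation*}
(Y,Z,V)=\left(3\ell X+\tau N_1,\;\tfrac32X+\tfrac12\sqrt\ell N_2,\;V\right),
\end{equation*}
where $X,N_1,N_2,V$ are independent. The stated covariances follow from $\Var(X)=\frac13$.
\end{proof}

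\begin{proof}[Proof of Theorem \ref{T:main} \ref{T:main:F} and Proposition \ref{P:dist}]
Choose $t:=\sqrt{\kappa/n}$, so that $Y_t=t^{3/2}(\mu(A)-n)$. Fix $a,b\in\R$ and set
\begin{equation*}
S_n(a,b):=\sum_{A\in\cA(n)}e^{i(aZ_t+bV_t)},\qquad\qquad\Phi_t(s):=\E_t\left[e^{i(sY_t+aZ_t+bV_t)}\right].
\end{equation*}
Then $S_n(a,b)$ is the coefficient of $z^n$ in $\frac1{1-z}\sum_{A\in\cA}e^{i(aZ_t+bV_t)}z^{\mu(A)}$. We apply Cauchy's formula on the circle $z=qe^{iy}$ and substitute $y=t^{3/2}s$ to get
\begin{equation}\label{E:cauchy}
S_n(a,b)=\frac{\sqrt t\,K(q)e^{nt}}{2\pi}\int_{|s|\le\pi t^{-3/2}}\frac t{1-qe^{iy}}\,\Phi_t(s)\,ds.
\end{equation}
The factor $\frac t{1-qe^{iy}}$ is uniformly bounded, and it tends to $1$ for fixed $s$.

It remains to dominate $\Phi_t$. Let $N:=\lfloor\frac1{2t}\rfloor$ and condition on $(d,\varepsilon,T)$ with $d\ge N$. By \eqref{E:stats}, the expression $sY_t+aZ_t+bV_t$ is then an affine function of the independent variables $m_j$, and the coefficient of $m_j$ is $\theta_j:=jy+bt$. For $j\le N$ we have $\sinh(\frac{jt}2)\le1$. Hence the characteristic function of $m_j$ at $\theta_j$ has absolute value
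\begin{equation*}
\left|\frac{1-q^j}{1-q^je^{i\theta_j}}\right|=\left(1+\frac{\sin^2(\theta_j/2)}{\sinh^2(jt/2)}\right)^{-\frac12}\le\exp\left(-\frac14\sin^2\left(\frac{\theta_j}2\right)\right).
\end{equation*}
We multiply these bounds and apply Lemma \ref{L:sine}. The event $d<N$ is covered by Lemma \ref{L:K}. Altogether, for small $t$,
\begin{equation*}
\Phi_t(s)\ll e^{-cs^2}+e^{-\frac ct}\qquad\left(|s|\le\pi t^{-\frac32}\right).
\end{equation*}
The second term contributes $o(1)$ to the integral in \eqref{E:cauchy}. By Lemma \ref{L:joint} and dominated convergence, that integral tends to
\begin{equation*}
\E\left[e^{ibV}\right]\int_\R\exp\left(-\kappa s^2-\frac{3\ell}2as-\frac{3+\ell}8a^2\right)ds
=\sqrt{\frac\pi\kappa}\,e^{-\frac{\sigma^2a^2}2}\,\E\left[e^{ibV}\right].
\end{equation*}
Using Lemma \ref{L:K} and $nt=\frac\kappa t=\sqrt{\kappa n}$, we conclude that
\begin{equation}\label{E:final}
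S_n(a,b)=\frac{\sqrt6}{32\sqrt\pi}(\kappa n)^{-\frac14}e^{2\sqrt{\kappa n}}\left(e^{-\frac{\sigma^2a^2}2}\,\E\left[e^{ibV}\right]+o(1)\right).
\end{equation}

The case $a=b=0$, combined with \eqref{E:FA}, is the asymptotic formula for $F(n)$. Now divide \eqref{E:final} by $S_n(0,0)$ and apply L\'evy's continuity theorem. Under the uniform measure on $\cA(n)$, we find that $Z_t$ converges to a centered normal variable with variance $\sigma^2$, and that $V_t$ converges to $V$. The other $n-1$ members of $\cF(n)$ are negligible, so the proposition follows.
\end{proof}

\section{Linear spaces}\label{S:linear}

To compare $G(n)$ with $F(n)$, we must realize most admissible sets without using blocks of size two. The next lemma shows that three small consecutive sizes can take their place.

\begin{lemma}\label{L:design}
For each $k\ge3$ there exist $\delta_k>0$ and $n_k\in\N$ such that the following holds for $n\ge n_k$. If a finite set $A\subset\{3,4,\dots\}$ contains $k$, $k+1$, and $k+2$, and satisfies $\mu(A)\le n$ and $\max(A)\le\delta_kn$, then $A$ is the set of block sizes of a linear space on $n$ points.
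\end{lemma}

\begin{proof}
Take as points the $n$ edges of the graph in Lemma \ref{L:graph}. For each of the vertices $1,\dots,r$, take as a block the set of edges at that vertex. This gives one block of each size in $A$. Two of these blocks share at most one point, and every point lies in at most two of them. The pairs of points that are not yet covered thus form a graph $\Lambda$ on $n$ vertices with minimum degree at least $(1-2\delta_k)n$. It suffices to partition the edges of $\Lambda$ into cliques of sizes $k$, $k+1$, and $k+2$.

Let $H$ be the disjoint union of two cliques of sizes $k$ and $k+1$. It has $k^2$ edges, and its degrees $k-1$ and $k$ are coprime. A graph is therefore $H$-divisible as soon as its number of edges is a multiple of $k^2$. The integers $\binom k2$, $\binom{k+1}2$, $\binom{k+2}2$ have greatest common divisor one, as their successive differences are $k$ and $k+1$. Hence we can make $\Lambda$ $H$-divisible by removing the edges of fewer than $k^2$ cliques of each of the three sizes. If $\delta_k$ is small and $n$ is large, then these cliques can be chosen greedily and pairwise vertex-disjoint. The remaining graph has minimum degree at least $(1-2\delta_k)n-k-1$, so Theorem \ref{T:BKLO} partitions its edges into copies of $H$.
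\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main} \ref{T:main:G}]
If a set has at least two elements above $2$, then inserting or deleting the element $2$ does not change $\mu$. By \eqref{E:necessary}, every set of block sizes with at least two elements above $2$ is therefore of the form $A$ or $A\setminus\{2\}$ with $A\in\cA(n)$. There are at most $2n$ other sets of block sizes, and so
\begin{equation*}
G(n)\le2|\cA(n)|+2n.
\end{equation*}

For the lower bound, every $A\in\cA(n)$ occurs by Theorem \ref{T:char}, and we need to show that $A\setminus\{2\}$ almost always occurs as well. Fix $h\in\N$, let $\delta:=\min(\delta_3,\delta_6,\dots,\delta_{3h})$, and use the coordinates \eqref{E:data}. Since $|A|\le2d$, Proposition \ref{P:dist} shows that a proportion $1-o(1)$ of the sets in $\cA(n)$ satisfy
\begin{equation*}
d\ge3h+2\qquad\text{and}\qquad\max(A)\le\delta n.
\end{equation*}
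Neither these conditions nor $\mu(A)$ depend on $T$. Among the sets that satisfy them, the proportion for which $T$ contains at least one of the disjoint triples $\{3j,3j+1,3j+2\}$ with $1\le j\le h$ is thus exactly $1-(\frac78)^h$. For large $n$, Lemma \ref{L:design} applies to $A\setminus\{2\}$ for each such $A$. Consequently,
\begin{equation*}
\liminf_{n\to\infty}\frac{G(n)}{|\cA(n)|}\ge2-\left(\frac78\right)^h.
\end{equation*}
Letting $h\to\infty$ and using $F(n)\sim|\cA(n)|$ completes the proof.
\end{proof}

\end{document}
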